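\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\title[Singular integrals on general measures in $\mathbb{H}$]{Singular integrals and vertical $\beta$-numbers in the Heisenberg group without Ahlfors regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\spt}{\operatorname{spt}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

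\begin{abstract}
Orponen showed that a $3$-regular set in the first Heisenberg group satisfies the weak geometric lemma if all singular integrals with horizontally antisymmetric kernels are $L^2$-bounded on it. We remove the regularity hypothesis and find the sharp conclusion. For any measure with $3$-dimensional growth, the boundedness of a fixed finite family of these operators is equivalent to a Carleson condition for the density-weighted vertical $\beta$-numbers. It is also equivalent to the boundedness of all singular integrals with antisymmetric kernels. In contrast with Euclidean space, the condition does not imply that the Riesz transform is bounded.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much recent work in the first Heisenberg group $\He$ relates the $L^2$-boundedness of $3$-dimensional singular integrals to the geometry of the underlying set; see \cite{CM,CFO,O,CLY,HJ,Cao}. The geometric descriptions found so far concern $3$-regular sets and measures. This paper is about the general case.

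\begin{problem}
Describe geometrically the Radon measures $\mu$ on $\He$, regular or not, for which $3$-dimensional singular integrals are bounded on $L^2(\mu)$.
\end{problem}

In $\R^d$ the answer is known. David and Semmes \cite{DS} settled the regular case. For measures with polynomial growth, the boundedness of all odd singular integrals is equivalent to a Carleson condition for the $\beta$-numbers weighted by the density, the \emph{Jones--Wolff condition}. This is due to Azzam and Tolsa \cite{AT} in the plane, and to Girela-Sarri\'on \cite{G} and Jaye, Nazarov and Tolsa \cite{JNT} in general. In codimension one, D\k{a}browski and Tolsa \cite{DT} showed that the same condition characterises the boundedness of the Riesz transform.

In $\He$, whose points we write as $(z,t)\in\R^2\times\R$, there are two notions of an odd kernel.

\begin{definition}
A \emph{smooth kernel} is a smooth function $K\colon\He\setminus\{0\}\to\R$ with $|\nabla_\He^kK(p)|\le C(k)\|p\|^{-3-k}$ for all $k\ge0$. It is \emph{admissible} if $K(-z,t)=-K(z,t)$, and \emph{antisymmetric} if $K(-z,-t)=-K(z,t)$. Put
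\[ T_{K,\epsilon}\nu(p)=\int_{d(p,q)>\epsilon}K(q^{-1}\cdot p)\,d\nu(q). \]
We call $T_K$ \emph{bounded on $L^2(\mu)$} if the operators $f\mapsto T_{K,\epsilon}(f\mu)$ are bounded on $L^2(\mu)$ uniformly in $\epsilon>0$.
\end{definition}

An admissible kernel which is even in $t$ is antisymmetric. The components of the Riesz kernel $\nabla_\He\|p\|^{-2}$ are admissible but not antisymmetric. On the geometric side, we use
\[ \Theta_\mu(p,r)=\frac{\mu(B(p,r))}{r^3},\qquad \beta_\mu(p,r)^2=\inf_L\frac1{r^3}\int_{B(p,r)}\Big(\frac{d(q,L)}r\Big)^2d\mu(q), \]
where $L$ runs over vertical planes. We say that $\mu$ has \emph{$3$-growth} if $\Theta_\mu$ is bounded.

Orponen \cite{O} proved that a closed $3$-regular set on which all admissible singular integrals are bounded satisfies the weak geometric lemma for vertical $\beta$-numbers. Hoffman and Jaye \cite{HJ} upgraded the conclusion to the strong geometric lemma, that is, the Carleson condition for $\beta_\mu^2$. Cao \cite{Cao} then showed that the strong geometric lemma is equivalent to the boundedness of the Riesz transform. The last two papers also treat higher Heisenberg groups. All three assume Ahlfors regularity. Our main result needs no lower mass bound and no doubling.

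\begin{thm}\label{main}
There are finitely many admissible kernels $K_1,\dots,K_N$, all even in $t$, such that the following are equivalent for every Radon measure $\mu$ on $\He$ with $3$-growth.
\begin{enumerate}
\item[(a)] $T_{K_1},\dots,T_{K_N}$ are bounded on $L^2(\mu)$.
\item[(b)] There is a constant $C$ such that, for every ball $B=B(p_0,R)$,
\begin{equation}\label{JW}
\int_B\int_0^R\beta_\mu(p,r)^2\,\Theta_\mu(p,r)\,\frac{dr}r\,d\mu(p)\le C\mu(2B).
\end{equation}
\item[(c)] $T_K$ is bounded on $L^2(\mu)$ for every antisymmetric smooth kernel $K$.
\end{enumerate}
\end{thm}

D\k{a}browski and Villa \cite{DV} proved that if the Riesz transform is bounded on $L^2(\mu)$, and $\mu$ vanishes on Borel sets of Hausdorff dimension at most $2$, then $\mu$ has $3$-growth. So under Orponen's hypothesis even the upper mass bound can be dropped.

\begin{cor}\label{cor}
Let $\mu$ be a Radon measure vanishing on Borel sets of dimension at most $2$, for example $\mathcal H^3|_E$ for a Borel set $E$ of locally finite $\mathcal H^3$ measure. If all admissible singular integrals are bounded on $L^2(\mu)$, then $\mu$ has $3$-growth and satisfies \eqref{JW}.
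\end{cor}

For $3$-regular measures, \eqref{JW} is the strong geometric lemma. In view of \cite{DT,Cao}, one would expect \eqref{JW} to characterise the boundedness of the Riesz transform in general. This is false.

\begin{thm}\label{cantor}
There are compactly supported probability measures $\mu_0,\mu_1$ with $3$-growth, both satisfying \eqref{JW}, with the following properties.
\begin{enumerate}
\item[(i)] All admissible singular integrals are bounded on $L^2(\mu_0)$, but the Riesz transform is unbounded on $L^2(\mu_1)$.
\item[(ii)] A bilipschitz map $\Phi\colon\spt\mu_0\to\spt\mu_1$ carries $\mu_0$ to $\mu_1$, and $\Theta_{\mu_1}(\Phi(p),r)\sim\Theta_{\mu_0}(p,r)$ and $\beta_{\mu_1}(\Phi(p),r)\sim\beta_{\mu_0}(p,r)$ for all $p\in\spt\mu_0$ and $r>0$.
\item[(iii)] Condition \eqref{JW} fails for $\mu_0$ if $\Theta_\mu$ is replaced by $\Theta_\mu^a$ with $a<1$.
\end{enumerate}
\end{thm}

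Thus the power of the density in Corollary \ref{cor} is sharp. Moreover, the sizes of $\beta_\mu$ and $\Theta_\mu$, up to constants, decide neither the boundedness of the Riesz transform nor that of the whole admissible class. We leave open whether the Riesz transform alone can replace $K_1,\dots,K_N$ in the implication (a) $\Rightarrow$ (b). Our kernels come from a compactness argument and are not explicit.

\subsection{Weak symmetry and the plan of the proof}
Orponen's proof rests on the reflections $\Sigma_p(q)=p\cdot\overline{p^{-1}\cdot q}$, where $\overline{(z,t)}=(-z,t)$. Kernels which are even in $t$ cannot tell $\Sigma_p(q)$ from $p\cdot q^{-1}\cdot p$, so they lead to a weaker notion of symmetry. It admits a new example, namely area on a \emph{horizontal} plane. Section \ref{s:structure} shows that this is the only new example that matters. Section \ref{s:dichotomy} deduces a dichotomy for general measures, using compactness and domination by neighbouring scales in the spirit of \cite{JNT,HJ}.

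A horizontal plane contributes equally to \eqref{JW} at every scale, so it cannot be absorbed by neighbouring scales. In Section \ref{s:energy} we construct a version of $\int\Theta_\mu(p,r)^2\,d\mu(p)$ which increases as $r$ decreases, up to errors controlled by $\beta$-numbers. Near the centre of a horizontal plane it increases outright. Its increments dominate a variant of Tolsa's $\alpha$-numbers \cite{T}. For regular measures, Cao \cite[Lemma 3.1]{Cao} bounds $\alpha$-numbers by telescoping a convex function of the density. Lemma \ref{twoscale} is a non-homogeneous counterpart of that argument, and it borrows Cao's cut-off functions with vanishing normal derivative. Section \ref{s:SIO} passes from $\alpha$-numbers to singular integrals by almost orthogonality, an idea from \cite{T}. Section \ref{s:cantor} proves Theorem \ref{cantor}.

\subsection{Notation and conventions}
The group law is $(z,t)\cdot(z',t')=(z+z',t+t'+\frac12z\wedge z')$, where $(x,y)\wedge(x',y')=xy'-yx'$. We put $\|(z,t)\|=(|z|^4+16t^2)^{1/4}$, $d(p,q)=\|q^{-1}\cdot p\|$ and $\delta_r(z,t)=(rz,r^2t)$, and write $p=(\pi(p),t(p))$. Balls are open, and ``Lipschitz'' refers to $d$. The horizontal gradient is $\nabla=\nabla_\He=(\partial_x-\frac y2\partial_t,\partial_y+\frac x2\partial_t)$. We write $\mu(f)=\int f\,d\mu$, $\psi_r=r^{-3}\psi\circ\delta_{1/r}$ and $T_\psi\mu(p)=\int\psi(q^{-1}\cdot p)\,d\mu(q)$.

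A vertical plane is a set $L=\ell\times\R$ with $\ell\subset\R^2$ a line. Its unit normal is $\bn_L\in\R^2$, and $h_L(q)$ is the signed distance from $\pi(q)$ to $\ell$, so that $|h_L|=d(\cdot,L)$. Euclidean area on $L$ is denoted by $\sigma_L$; left translations preserve it. The measures $c\sigma_L$, $c\ge0$, are called \emph{flat}. Let $H=\R^2\times\{0\}$. Horizontal lines are left translates of lines through $0$ in $H$. For $o\in\He$, let $\omega_o$ be the measure on $o\cdot H$ which projects to Lebesgue measure on $\R^2$.

To \emph{rescale} $\mu$ at $(p,r)$ is to replace it by $r^{-3}$ times its image under $q\mapsto\delta_{1/r}(p^{-1}\cdot q)$. Sums over scales run over $2^\Z$. For $r\in2^\Z$, let $\calD_r$ be the family of balls $Q=B(p_Q,r)$ centred on a fixed maximal $r$-separated subset of $\He$. We fix $Q^*=256Q$ and $\Lambda=2^{12}$. Implicit constants are absolute, apart from indicated parameters and the constants of the kernels.

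\section{The structure of weakly symmetric measures}\label{s:structure}

\begin{definition}
Let $\Psi$ be the set of functions in $C_c^\infty(\He)$ which are odd in $z$ and even in $t$. A Radon measure $\nu$ is \emph{weakly symmetric} if $T_\psi\nu=0$ on $E=\spt\nu$ for all $\psi\in\Psi$.
\end{definition}

Equivalently, for each $p\in E$, the image of $\nu$ under $q\mapsto(\pi(p^{-1}\cdot q),|t(p^{-1}\cdot q)|)$ is invariant under $(z,s)\mapsto(-z,s)$. In particular, for $p\in E$,
\begin{equation}\label{reflect}
p\cdot(z,t)\in E\quad\Longrightarrow\quad p\cdot(-z,t)\in E\ \text{ or }\ p\cdot(-z,-t)\in E.
\end{equation}
Since $|t(p^{-1}\cdot q)-t(q)|\lesssim_p1+|\pi(q)|$, we also have, for Borel sets $D\subset\{|z|\le R\}$,
\begin{equation}\label{column}
\nu(D\times[-T,T])\le\nu\big((2\pi(p)-D)\times[-T',T']\big),\qquad T'=T+C_p(1+R).
\end{equation}
We call $E$ \emph{transversal at} $p\in E$ if there is a constant $C$ with $|\pi(q^{-1}\cdot q')|\le C|t(q^{-1}\cdot q')|$ for all $q,q'\in E$ near $p$.

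\begin{thm}\label{structure}
Let $\nu$ be weakly symmetric, with $\nu(B(0,R))=o(R^4)$ as $R\to\infty$. Suppose that $E=\spt\nu$ is nowhere transversal and is not contained in a vertical plane. Then $\nu=m\omega_o$ for some $m>0$ and $o\in\He$.
\end{thm}

\begin{proof}
The hypotheses are invariant under left translations and under rotations about the $t$-axis. The first two steps adapt the counting argument of \cite[Section 2]{O}.

\emph{Step 1: no disc $D$ satisfies $\nu(D\times[-T,T])\gtrsim T$ for all large $T$.} Suppose that $D$ does. Take $p_0,p_1,p_2\in E$ such that the vectors $a_i=\pi(p_i)-\pi(p_0)$, $i=1,2$, are independent. For large $n$ and integers $0\le k,l\le n$, at most $4n$ applications of \eqref{column} give
\[ \nu\big((D+2ka_1+2la_2)\times[-Cn^2,Cn^2]\big)\ge\nu(D\times[-n^2,n^2])\gtrsim n^2, \]
with constants independent of $n$. These sets have bounded overlap, so $\nu(B(0,C'n))\gtrsim n^4$, a contradiction.

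\emph{Step 2: multiple points.} Let $Z$ be the set of $a\in\R^2$ over which $E$ has at least two points. The reflection $\Sigma_p$ depends only on $a=\pi(p)$: it is $\Sigma_a(q)=(2a,0)\cdot\bar q$. We claim that $\nu$ is $\Sigma_a$-invariant for $a\in Z$, and that $Z$ lies on a line.

We may assume that $a=0$ and that $(0,t_1),(0,t_2)\in E$ are distinct. By weak symmetry, the signed measure $\nu-(\Sigma_0)_\#\nu$ is odd under both maps $(z,t)\mapsto(z,2t_i-t)$. So it is periodic in $t$, and it vanishes by Step 1. Next, $\Sigma_a\Sigma_b$ is left translation by a point over $2(a-b)$. If $Z$ contained three non-collinear points, the commutator of two such translations would be a non-trivial vertical translation preserving $\nu$. This contradicts Step 1.

\emph{Step 3: $E$ is a union of horizontal lines.} If $q$ and $q\cdot(z,t)$ lie in $E$, then iterating \eqref{reflect} gives points $q\cdot(kz,t_k)\in E$ with $|t_k|\le|kt|$, for all $k\in\Z$. Given $p\in E$, there are such pairs converging to $p$ with $|t|/|z|\to0$. Along a subsequence $z/|z|\to v$, and then $p\cdot(sv,0)\in E$ for all $s\in\R$.

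\emph{Step 4: no two horizontal lines in $E$ have distinct parallel projections.} Otherwise we may assume that they are the $x$-axis and $\{(x,y,c-xy/2):x\in\R\}$, with $y\ne0$. Fix $u\in\R$. Apply \eqref{reflect} to $p=(x_0,0,0)$ and the point of the second line with $x=2x_0-u$. It shows that $E$ contains one of the points
\[ (u,-y,c+uy/2-2x_0y),\qquad(u,-y,-c-uy/2+x_0y). \]
Letting $x_0\to\infty$ gives $(u,-y)\in Z$. Thus $\R\times\{-y\}\subset Z$. Exchanging the two lines gives $\R\times\{2y\}\subset Z$, contrary to Step 2.

\emph{Step 5: conclusion.} By Steps 3 and 4, $E$ contains two horizontal lines whose projections cross. Hence $\pi(E)=\R^2$, by \eqref{reflect}. The projections of all horizontal lines in $E$ have a common point. Indeed, if $a\in Z$, then $\Sigma_a$ maps each of these lines to one with a parallel projection, so by Step 4 each projection contains $a$. If $Z=\emptyset$, then any two of the lines meet, and the claim holds because the horizontal lift of a non-degenerate triangle does not close up.

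Translate the common point to $0$. Then $Z\subset\{0\}$, and $E=\bigcup_\ell\ell\times\{f(\ell)\}$, where $\ell$ runs over all lines through $0\in\R^2$. The function $f$ has a closed graph. By Baire's theorem it is bounded, and hence continuous, on an open arc, which we may assume contains the $x$-axis. Write the point of $E$ over $(x,1)$ as $q_x=(x,1,g(x)-x/2)$. Then $g(x)-x/2$ has a finite limit as $|x|\to\infty$, and $q_x^{-1}\cdot q_{x'}=(x'-x,0,g(x')-g(x))$. By \eqref{reflect}, the function $x\mapsto|g(x+w)-g(x)|$ has period $w$, so it equals its limit $|w|/2$. Thus $2g$ is an isometry of $\R$, and $g(x)-x/2$ is constant. So $f$ is constant and $E=o\cdot H$ for some $o$.

Finally, let $T\to\infty$ in \eqref{column}. The Radon measure $\pi_\#\nu$ is invariant under all point reflections, so it is a multiple of Lebesgue measure.
\end{proof}

\section{Approximate symmetry and vertical $\beta$-numbers}\label{s:dichotomy}

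\subsection{Flatness coefficients}
For a ball $B$ of radius $r$, let
\begin{align*}
F_B(\mu,\nu)&=r^{-4}\sup\{|\mu(f)-\nu(f)|:f\text{ is $1$-Lipschitz and vanishes off }B\},\\
d_B(L,L')&=\min\big\{1,\ r^{-1}\min_\pm\sup_B|h_L\pm h_{L'}|\big\}.
\end{align*}
If $B\subset\lambda B'$ and $B'\subset\lambda B$, then $d_B\sim_\lambda d_{B'}$. Omitting $\mu$ from the notation, we define
\[ \alpha(p,r)=\min_{c\ge0,\ L\ni p}F_{B(p,r)}(\mu,c\sigma_L),\qquad j(p,r)^2=\beta(p,r)^2\Theta(p,r), \]
and
\[ A_r=\int\alpha(p,r)^2d\mu(p),\quad J_r=\int j(p,r)^2d\mu(p),\quad A=\sum_rA_r,\quad J=\sum_rJ_r. \]
Clearly $\alpha\lesssim\Theta$, $j\le\Theta$ and $J\sim\iint j^2\frac{dr}rd\mu$, and $j$ is monotone in $\mu$. By the Arzel\`a--Ascoli theorem, $\alpha(\cdot,r)$ is continuous, and it converges locally uniformly when the measures converge weakly.

\begin{lemma}\label{planes}
Let $B$ be a ball of radius $r$, and let $\gamma=d_B(L,L')$.
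\begin{enumerate}
\item[(a)] If $\gamma<1$, and $f$ is Lipschitz and vanishes off $B$, then
\[ |\sigma_L(f)-\sigma_{L'}(f)|\lesssim\int_{\{d(p,L)\le\gamma r\}}|\bn_L\cdot\nabla f(p)|\,dp+\gamma^2r^3\|f\|_\infty. \]
In particular, $F_B(\sigma_L,\sigma_{L'})\lesssim\gamma$ for all $L,L'$.
\item[(b)] If $L$ and $L'$ meet $\frac12B$, then $F_B(c\sigma_L,c'\sigma_{L'})\sim|c-c'|+\gamma\max\{c,c'\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Orient the planes so that $|h_L-h_{L'}|\le\gamma r$ on $B$. Then $1-\bn_L\cdot\bn_{L'}\le\gamma^2$. The divergence theorem, applied after mollifying $f$, gives
\[ \int_{\{h_{L'}>0\}}\bn_L\cdot\nabla f\,dp=-(\bn_L\cdot\bn_{L'})\,\sigma_{L'}(f). \]
Subtract the same identity for $L'=L$.

(b) The upper bound follows from (a). For the lower bound, assume that $c\ge c'$, take $q\in L\cap\frac12B$, and let $f=(r/2-d(\cdot,q))_+$. Since $\sigma_{L'}(f)\le\sigma_L(f)\sim r^4$, testing with $f$ bounds $c-c'$. Testing with $f\min\{1,d(\cdot,L')/r\}$ bounds $c\gamma$.
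\end{proof}

\begin{lemma}\label{basic}
The following hold for every Radon measure $\mu$.
\begin{enumerate}
\item[(a)] If $p\in L$, $0<s\le r$ and $F=F_{B(p,r)}(\mu,c\sigma_L)$, then $\Theta(p,r/2)\lesssim c+F$ and $c\lesssim\Theta(p,s)+(r/s)^4F$.
\item[(b)] $\Theta(p,r/2)\lesssim\alpha(p,r)+r^{-3}\mu(\{q\in B(p,r):|\pi(q)-\pi(p)|>r/4\})$.
\item[(c)] If a Borel set $Y$ is covered by $k$ balls of radius $r/4$, then $\mu(Y)^3\lesssim k^2r^6\int_Y\Theta(p,r/2)^2d\mu(p)$.
\item[(d)] If $p\in L$, $q\in L'$ and $d(p,q)\le r$, then
\[ |c-c'|+c\,d_{B(p,r)}(L,L')+c\,\frac{d(q,L)}r\lesssim F_{B(p,4r)}(\mu,c\sigma_L)+F_{B(q,4r)}(\mu,c'\sigma_{L'}). \]
\item[(e)] $\int\fint_{B(p,r)}g\,d\mu\,d\mu(p)\lesssim\int g\,d\mu$ for $g\ge0$.
\item[(f)] $J\lesssim A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), test with $(r-d(\cdot,p))_+$ and $(s-d(\cdot,p))_+$. For (b), bound $c$ instead by testing with $(r/4-d(\cdot,p'))_+$, where $p'=p\cdot(v,0)\in L$ and $|v|=r/2$. For (c), split $Y$ into $k$ pieces $Y_i$, each inside one of the balls, and use $\mu(Y)^3\le k^2\sum\mu(Y_i)^3$. Part (d) follows from Lemma \ref{planes}(b) in $B(p,3r)$. For (e), cover $B(q,r)$ by boundedly many balls of radius $r/2$ to see that $\int_{B(q,r)}\mu(B(p,r))^{-1}d\mu(p)\lesssim1$, and apply Fubini's theorem. Finally, let $L$ be optimal for $\alpha(p,4r)$. By (a) and (d),
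\[ \Theta(p,r)\,d(q,L)/r\lesssim\alpha(p,4r)+\alpha(q,4r),\qquad q\in B(p,r). \]
Squaring, averaging over $q$ and using (e) gives $J_r\lesssim A_{4r}$.
\end{proof}

\subsection{A dichotomy}
Fix a smooth non-increasing function $\phi$ with $\phi=1$ on $[0,\frac45]$ and $\phi=0$ on $[1,\infty)$. Fix a sequence $\psi^1,\psi^2,\ldots$ in $\Psi$ such that each member of $\Psi$ is a uniform limit of terms with uniformly bounded supports. We also require the sequence to contain both components of $\psi_\lambda$ for all $\lambda\in2^\Z$, where $\psi(p)=\pi(p)\phi(\|p\|)$. For $p\in\spt\mu$, put
\begin{align*}
s_n(p,r)^2&=\sum_{i,k=1}^n\fint_{B(p,kr)}|T_{\psi^i_r}\mu|^2\,d\mu,\\
\tilde\alpha(p,r)^2&=\sum_{i\ge0}2^{-i}\big[\alpha(p,2^ir)^2+j(p,2^ir)^2\big]+\sum_{i,k\ge0}2^{-i-k}\fint_{B(p,2^kr)}\alpha(q,2^{-i}r)^2\,d\mu(q).
\end{align*}
By Lemma \ref{basic}(e),(f),
\begin{equation}\label{sums}
\sum_r\int\tilde\alpha(p,r)^2d\mu\lesssim A,\qquad\sum_r\int s_n(p,r)^2d\mu\lesssim_nS_n:=\sum_{i=1}^n\sum_r\|T_{\psi^i_r}\mu\|_{L^2(\mu)}^2.
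\end{equation}

\begin{definition}
A point $o$ is a \emph{$\tau$-pole of $\mu$ at scale $r$} if some positive multiple $\nu$ of the rescaling of $\mu$ at $(o,r)$ satisfies $|\nu(f)-\omega_0(f)|\le\tau$ for all $1$-Lipschitz functions $f$ vanishing off $B(0,1/\tau)$.
\end{definition}

\begin{proposition}\label{dichotomy}
For every $\epsilon>0$ there is $R_0\ge1$ with the following property. For every $\tau>0$ there is $n$ such that, for all Radon measures $\mu$, $p\in\spt\mu$ and $r>0$, either $B(p,R_0r)$ contains a $\tau$-pole at scale $r$, or
\begin{equation}\label{good}
j(p,r)^2\le\epsilon\,\tilde\alpha(p,r)^2+n\,s_n(p,r)^2.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $(p,r)=(0,1)$ and $\mu(B(0,1))=1$.

\emph{The nearly flat case.} Let $\lambda\in2^\Z$ be large, and suppose that $\alpha(0,4\lambda)\le\epsilon_0$, where $\epsilon_0$ is small in terms of $\lambda$. The optimal flat measure has density $c\sim1$. So $\Theta(0,s)\sim1$ for $1\le s\le2\lambda$, and $b:=j(0,2\lambda)\lesssim\epsilon_0^{1/2}$. Let $L$ be optimal for $\beta(0,2\lambda)$, and put
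\[ u(q)=\lambda^{-3}\!\int\phi\Big(\frac{d(q,w)}\lambda\Big)d\mu(w),\qquad g(q)=\frac{\lambda^{-3}}{u(q)}\int\phi\Big(\frac{d(q,w)}\lambda\Big)h_L(w)\,d\mu(w). \]
On $B(0,\lambda/4)$ we have $u\sim1$ and $h_L-g=\lambda u^{-1}\bn_L\cdot T_{\psi_\lambda}\mu$. Also $\int_{B(0,2\lambda)}|h_L|\,d\mu\lesssim\lambda^4b$, so $|\nabla^kg|\lesssim b\lambda^{1-k}$ there for $k=1,2$. By Taylor's formula, $g$ differs from $g(0)+\nabla g(0)\cdot z$ by $O(b/\lambda)$ on $B(0,1)$. The function $h_L-g(0)-\nabla g(0)\cdot z$ is affine in $z$, with gradient of length at least $\frac12$. Using its zero set as the vertical plane gives
\[ j(0,1)^2\lesssim\lambda^{-2}b^2+\lambda^2\int_{B(0,1)}|T_{\psi_\lambda}\mu|^2d\mu. \]
Since $b^2\le2\lambda\tilde\alpha(0,1)^2$, we can fix $\lambda$ and $\epsilon_0$ in terms of $\epsilon$ so that \eqref{good} holds in this case for all large $n$, uniformly in $\mu$.

\emph{The general case.} Suppose that for each $n$ some normalised measure $\mu_n$ violates \eqref{good}. It suffices to show that a subsequence converges weakly to some $m\omega_o$ with $m>0$ and $\|o\|\lesssim_\epsilon1$. Indeed, $o$ is then a $\tau$-pole of the late terms of the subsequence, whatever $\tau$ is.

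As $j(0,1)\le1$, the measure $\mu_n$ satisfies $\tilde\alpha(0,1)^2\le1/\epsilon$ and $s_n(0,1)^2\le1/n$. For large $n$ it also satisfies $\alpha(0,4\lambda)>\epsilon_0$, and hence $j(0,1)^2\ge\epsilon\epsilon_0^2/(4\lambda)$. Let $c_i$ be the density of an optimal flat measure for $\alpha(0,2^i)$. Since $\alpha(0,2^i)\lesssim_\epsilon2^{i/2}$, Lemmas \ref{planes}(b) and \ref{basic}(a) give $c_0\lesssim_\epsilon1$ and $|c_{i+1}-c_i|\lesssim_\epsilon2^{i/2}$. Thus $\mu_n(B(0,R))\lesssim_\epsilon R^{7/2}$ for $R\ge1$.

A subsequence therefore converges to a measure $\nu$ with the same growth. This measure is weakly symmetric, because $s_n(0,1)\to0$. Moreover,
\begin{equation}\label{limit}
\inf_L\int_{\overline{B(0,1)}}d(q,L)^2d\nu\gtrsim_\epsilon1,\qquad\int_{B(0,2^k)}\alpha_\nu(q,s)^2d\nu\lesssim_{\epsilon,k}s^{-1}
\end{equation}
for $k\ge0$ and dyadic $s\le1$.

Suppose that $E=\spt\nu$ is transversal at some point, and use coordinates centred at that point. Since $|z\wedge z'|\le|z||z-z'|$, nearby points of $E$ satisfy $|z-z'|\le2C|t-t'|$, so their distance is $O(|t-t'|^{1/2})$. Hence a small neighbourhood $Y$ of the point in $E$ is covered by $O(s^{-2})$ balls of radius $s/4$. For small $s$, the last term in Lemma \ref{basic}(b) vanishes on $Y$ at scale $s$. Lemma \ref{basic}(b),(c) now gives $\int_Y\alpha_\nu(q,s)^2d\nu\gtrsim_{\nu,Y}s^{-2}$, which contradicts \eqref{limit}.

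By Theorem \ref{structure}, $\nu=m\omega_o$ for some $o=(a,t_0)$. Now $o\cdot H=\{t=t_0+\frac12a\wedge z\}$, so its intersection with $\overline{B(0,1)}$ lies within distance $1/|a|$ of a vertical plane. The first bound in \eqref{limit} gives $|a|\lesssim_\epsilon1$. The intersection is non-empty, so also $|t_0|\lesssim_\epsilon1$.
\end{proof}

\section{An almost monotone energy}\label{s:energy}

Call $\mu$ \emph{tame} if it has a bounded, compactly supported Lebesgue density. Then $\sum_r\int\Theta(p,r)^2d\mu<\infty$, so $A$ and $J$ are finite. The purpose of this section is to prove the following.

\begin{thm}\label{square}
There is an absolute constant $n$ such that $A\lesssim J$ and $A\lesssim S_n$ for all tame measures.
\end{thm}

\subsection{Definition of the energy}
Let $\mu$ be a compactly supported Radon measure. Suppose that a vertical plane $L_Q$ is given for each $Q\in\calD_r$, and abbreviate $\sigma_Q=\sigma_{L_Q}$, and similarly $h_Q$ and $\bn_Q$. Call $Q$ \emph{active} if $d(p_Q,L_Q)\le2r$. For active $Q$, following \cite{Cao}, put
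\[ \phi_Q(p)=\phi\Big(\frac{d(p,L_Q)}{10r}\Big)\,\phi\Big(\frac{d(\Pi_Qp,p_Q)}{10r}\Big),\qquad\Pi_Qp=p\cdot(-h_Q(p)\bn_Q,0). \]
This function is smooth and $O(1/r)$-Lipschitz, and $1_{3Q}\le\phi_Q\le1_{20Q}$. Since $\Pi_Q$ is constant along the curves $s\mapsto p\cdot(s\bn_Q,0)$,
\begin{equation}\label{normal}
\bn_Q\cdot\nabla\phi_Q(p)=0\quad\text{if }d(p,L_Q)\le r.
\end{equation}
With sums over the active balls of $\calD_r$, define
\[ \eta_Q=\frac{\phi_Q}{\max\{1,\sum\phi_{Q'}\}},\qquad\chi_r=\sum\eta_Q,\qquad\theta_Q=\frac{\mu(\eta_Q)}{\sigma_Q(\eta_Q)},\qquad e_r=\sum\theta_Q^2\eta_Q, \]
and
\[ \calE_r=\int e_r\,d\mu=\sum\theta_Q^3\,\sigma_Q(\eta_Q). \]
Note that $\chi_r\le1$. For active $Q$ we have $\chi_r=1$ and $\eta_Q\sim1$ on $3Q$, and $\sigma_Q(\eta_Q)\sim r^3$. For inactive $Q$ we set $\eta_Q=0$ and $\theta_Q=0$.

Let $\alpha_Q$ be the infimum of $F_{Q^*}(\mu,\sigma)$ over all flat measures $\sigma$. Then
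\begin{equation}\label{alphaQ}
\alpha_Q+\theta_Q\lesssim r^{-3}\mu(Q^*),\qquad\sum_{Q\in\calD_r}\alpha_Q^2\,\mu(Q^*)\lesssim A_{\Lambda r}.
\end{equation}
For active $Q$ we also have
\begin{equation}\label{approx}
F_{64Q}(\mu,\theta_Q\sigma_Q)\lesssim\alpha_Q+r^{-4}\int_{Q^*}d(q,L_Q)\,d\mu(q).
\end{equation}
To see this, call the right side $X$, and let $c\sigma_L$ be nearly optimal for $\alpha_Q$. If $L$ misses $64Q$, then $F_{64Q}(\mu,0)\lesssim X$. Otherwise, testing with $d(\cdot,L_Q)$ times a cut-off gives $c\,d_Q(L,L_Q)\lesssim X$. In both cases $F_{64Q}(\mu,c'\sigma_Q)\lesssim X$ for some $c'$. Testing with $\eta_Q$ gives $|c'-\theta_Q|\lesssim X$, and \eqref{approx} follows.

\subsection{Comparing two scales}
Let $\rho\in2^\Z$ be small, and suppose that planes are given for all balls in $\calD_1\cup\calD_\rho$. For $Q\in\calD_1$, put $m_Q=\mu(Q^*)$. Let $\gamma_Q\in[0,1]$ be the least number such that
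\[ \int_{Q^*}\min\{1,d(q,L_Q)\}^2d\mu\le\gamma_Q^2m_Q\quad\text{and}\quad d_Q(L_Q,L_U)\le\gamma_Q \]
for all $U\in\calD_1\cup\calD_\rho$ centred in $Q^*$. Put $\Gamma=\sum_{Q\in\calD_1}\gamma_Q^2m_Q^3$.

\begin{lemma}\label{twoscale}
There are absolute constants $c_0,C>0$ such that
\[ c_0A_1\le\calE_\rho-\calE_1+C\rho(A_\Lambda+A_{\Lambda\rho})+C_\rho\Gamma. \]
\end{lemma}

\begin{proof}
The letters $Q,Q'$ denote balls in $\calD_1$, and $P$ denotes an active ball in $\calD_\rho$. Put
\[ w_{QP}=\sigma_P(\eta_Q\eta_P),\qquad\Delta=\sum_{Q,P}w_{QP}(\theta_P-\theta_Q)^2(\theta_P+2\theta_Q). \]
Since $\theta_Q\alpha_P^2\le\theta_P\alpha_P^2+|\theta_P-\theta_Q|^3+\alpha_P^3$ and $\sum_Qw_{QP}\lesssim\rho^3$, \eqref{alphaQ} gives
\begin{equation}\label{young}
\sum_{Q,P}w_{QP}(\theta_Q\alpha_P^2+\alpha_P^3)\lesssim A_{\Lambda\rho}+\Delta.
\end{equation}

Call $Q$ \emph{coherent} if $\gamma_Q\le10^{-4}\rho$. Terms of size $O_\rho(m_Q^3)$ attached to incoherent balls sum to $O_\rho(\Gamma)$. If $Q$ is coherent, then all the functions $h_U$ in the definition of $\gamma_Q$, suitably oriented, are within $\rho/10$ of $h_Q$ on $Q^*$. This has three consequences.
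\begin{itemize}
\item[(C1)] For $s\in\{1,\rho\}$, we have $\chi_s(q)=1$ whenever $q\in64Q$ and $d(q,L_Q)\le s/2$, because a ball of $\calD_s$ containing $q$ is active. In particular $\int_{64Q}(1-\chi_\rho)\,d\mu\lesssim_\rho\gamma_Q^2m_Q$.
\item[(C2)] If $P$ is centred in $64Q$, then $d(p_P,L_Q)\le3\rho$. So there are $O(\rho^{-3})$ such balls, and $\sum_Pw_{QP}\lesssim1$. For these balls, \eqref{approx} gives $F_{64P}(\mu,\theta_P\sigma_P)\lesssim\alpha_P+C_\rho\gamma_Qm_Q$.
\item[(C3)] Put $u_Q=\alpha_Q+\gamma_Qm_Q\lesssim m_Q$. If $Q,Q'$ are active and $20Q'\subset64Q$, then $|\theta_{Q'}-\theta_Q|\lesssim u_Q$. This follows by testing \eqref{approx} with $\eta_{Q'}$ and using Lemma \ref{planes}(a).
\end{itemize}

We have $\calE_\rho\ge\sum w_{QP}\theta_P^3$ and $\theta_Q^3\sigma_Q(\eta_Q)=3\theta_Q^2\mu(\eta_Q)-2\theta_Q^3\sigma_Q(\eta_Q)$. The identity $x^3=(x-y)^2(x+2y)+3y^2x-2y^3$ therefore gives
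\begin{equation}\label{expand}
\calE_\rho-\calE_1\ge\Delta+3\,\mathrm I-2\,\mathrm{II},
\end{equation}
where
\[ \mathrm I=\sum_P\theta_P\sigma_P(e_1\eta_P)-\mu(e_1),\qquad\mathrm{II}=\sum_Q\theta_Q^3\Big(\sum_Pw_{QP}-\sigma_Q(\eta_Q)\Big). \]

\emph{The term $\mathrm{II}$.} For $Q$ active and coherent, the bracket equals $\sum_P(\sigma_P-\sigma_Q)(\eta_Q\eta_P)$, by (C1). Consider points of $20Q$ within distance $20\gamma_Q$ of $L_Q$. There \eqref{normal} gives $|\bn_Q\cdot\nabla\phi_U|\lesssim_\rho\gamma_Q$ for every active $U\in\calD_1\cup\calD_\rho$. The same bound follows for $\eta_Q\eta_P$. By Lemma \ref{planes}(a), the bracket is $O_\rho(\gamma_Q^2)$. Hence $|\mathrm{II}|\lesssim_\rho\Gamma$.

\emph{The term $\mathrm I$.} Since $(\theta_P\sigma_P-\mu)(\eta_P)=0$,
\[ \mathrm I=\sum_P(\theta_P\sigma_P-\mu)\big((e_1-e_1(p_P))\eta_P\big)-\mu(e_1(1-\chi_\rho)). \]
The last term is $O_\rho(\Gamma)$ by (C1). So is the contribution of those $P$ for which $20P$ meets $20Q$ for some incoherent $Q$. Let $P$ be any other ball such that $e_1\not\equiv0$ on $20P$. By (C1) and (C2), $\chi_1=1$ on $20P$. So there is an active coherent ball $Q$ with $w_{QP}\gtrsim\rho^3$, and $e_1=\theta_Q^2+\sum_{Q'}(\theta_{Q'}^2-\theta_Q^2)\eta_{Q'}$ on $20P$. By (C3), the function $(e_1-e_1(p_P))\eta_P$ is Lipschitz with constant $O((\theta_Q+u_Q)u_Q)$. By (C2) and Young's inequality, the term indexed by $P$ is at most a constant times
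\[ \rho^4(\theta_Q+u_Q)u_Q(\alpha_P+C_\rho\gamma_Qm_Q)\lesssim\rho\,w_{QP}\big(m_Qu_Q^2+\theta_Q\alpha_P^2+\alpha_P^3+C_\rho^2\gamma_Q^2m_Q^3\big). \]
Summing, and using \eqref{alphaQ} and \eqref{young}, we get
\[ |\mathrm I|\lesssim\rho(A_\Lambda+A_{\Lambda\rho}+\Delta)+C_\rho\Gamma. \]

\emph{The lower bound for $\Delta$.} If $Q$ is incoherent or inactive, then
\[ \int_Q\alpha(p,1)^2d\mu\lesssim m_Q^2\mu(Q)\lesssim_\rho\gamma_Q^2m_Q^3; \]
in the inactive case we used that $d(\cdot,L_Q)\ge1$ on $Q$. Now let $Q$ be active and coherent, and let $f$ be $1$-Lipschitz and vanish off $2Q$. By (C1) and Lemma \ref{planes}(a),
\begin{multline*}
(\mu-\theta_Q\sigma_Q)(f)=\sum_P(\mu-\theta_P\sigma_P)\big((f-f(p_P))\eta_P\big)\\+\sum_P(\theta_P-\theta_Q)\sigma_P(f\eta_P)+O_\rho(\gamma_Qm_Q).
\end{multline*}
Only balls with $20P\subset3Q$ contribute, and for them $w_{QP}\sim\rho^3$. Thus, by (C2),
\[ F_{2Q}(\mu,\theta_Q\sigma_Q)\lesssim\sum_Pw_{QP}(\rho\alpha_P+|\theta_P-\theta_Q|)+C_\rho\gamma_Qm_Q. \]
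For $p\in Q$ we have $\alpha(p,1)\lesssim F_{2Q}(\mu,\theta_Q\sigma_Q)+\theta_Qd(p,L_Q)$. Also $\mu(Q)\lesssim\theta_Q$. The Cauchy--Schwarz inequality and \eqref{young} now give
\[ A_1\lesssim\Delta+\rho^2A_{\Lambda\rho}+C_\rho\Gamma. \]
Inserting the three estimates into \eqref{expand} proves the lemma for small $\rho$.
\end{proof}

\subsection{Choosing the planes}
Two planes which fit $\mu$ well are close to each other, unless $\mu$ is concentrated near a vertical line. In that case the $\alpha$-numbers are much larger at a smaller scale.

\begin{lemma}\label{angle}
Let $B$ be a ball of radius $r$, and let $\xi>0$ be small. For all vertical planes $L,L'$,
\[ \frac{\mu(B)^3}{r^6}d_B(L,L')^2\le C_\xi\frac{\mu(B)^2}{r^8}\int_{2B}(h_L^2+h_{L'}^2)\,d\mu+C\xi^2\int_B\alpha(p,\xi r)^2d\mu(p). \]
\end{lemma}

\begin{proof}
Assume that $r=1$ and $\gamma=d_B(L,L')>0$. Let $Y=\{q\in2B:|h_L(q)|+|h_{L'}(q)|\le\xi^2\gamma\}$. If $\mu(2B\setminus Y)\ge\xi^3\mu(B)$, the first term on the right suffices. Assume the contrary. If $\pi(Y)$ contains two points at distance $s$, then $\gamma\lesssim\xi^2\gamma/s$. So $\pi(Y)$ has diameter $O(\xi^2)$, and $Y$ is covered by $O(\xi^{-2})$ balls of radius $\xi/4$. Lemma \ref{basic}(b) gives $\Theta(p,\xi/2)\lesssim\alpha(p,\xi)+\mu(B)$ for $p\in Y\cap B$. Then Lemma \ref{basic}(c) gives
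\[ \mu(B)^3\lesssim\mu(Y\cap B)^3\lesssim\xi^2\int_B\alpha(p,\xi)^2d\mu+\xi^2\mu(B)^3, \]
and the last term can be absorbed.
\end{proof}

From now on, $L_Q$ is a minimiser of $\int_{4Q^*}h_L^2\,d\mu$, chosen to depend only on $Q$ and $\mu|_{4Q^*}$. This defines $e_r$ and $\calE_r=\calE_r(\mu)$. Let
\[ \vartheta(p,r)=c_\phi r^{-3}\int\phi(d(p,q)/r)\,d\mu(q), \]
where $c_\phi$ is chosen so that $\vartheta(p,r)=1$ when $\mu=\sigma_L$ and $p\in L$.

\begin{proposition}\label{energy}
Let $\mu$ be a compactly supported Radon measure, and let $r\in2^\Z$.
\begin{enumerate}
\item[(a)] The value $e_r(p)$ depends only on $\mu|_{B(p,\Lambda r)}$, and
\[ |e_r(p)-\vartheta(p,r)^2|\lesssim\Theta(p,\Lambda r)^{3/2}\alpha(p,\Lambda r)^{1/2}. \]
\item[(b)] For every small $\rho\in2^\Z$ there is a set $I$ of at most four dyadic numbers in $(0,\Lambda]$, depending only on $\rho$, such that
\begin{equation}\label{monotone}
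c_0A_r\le\calE_{\rho r}-\calE_r+C_0\rho\sum_{s\in I}A_{sr}+C_\rho J_{\Lambda r}.
\end{equation}
Here $c_0$ and $C_0$ are absolute constants.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $r=1$.

(a) Only the planes of balls centred in $B(p,60)$ affect $e_1(p)$, which gives the first claim. Let $c\sigma_L$ be optimal for $\alpha=\alpha(p,\Lambda)$; then $c\lesssim\Theta(p,\Lambda)$. If $c\lesssim\alpha$, then $e_1(p)+\vartheta(p,1)^2\lesssim\Theta(p,\Lambda/2)^2\lesssim\alpha^2$, which suffices. So assume that $\alpha/c$ is small. Testing gives $\int_{B(p,\Lambda/2)}h_L^2\,d\mu\lesssim\alpha$. By minimality, $\int_{B(p,1)}h_Q^2\,d\mu\lesssim\alpha$ for all $Q$ centred in $B(p,60)$. Testing with $\min\{1,h_Q^2\}(1-d(\cdot,p))_+$ then gives $d_Q(L,L_Q)^2\lesssim\alpha/c$. Consequently $\chi_1(p)=1$, and $\theta_Q=c+O(\sqrt{c\alpha})$ whenever $\eta_Q(p)\ne0$. Since $\vartheta(p,1)=c+O(\alpha)$, the estimate follows.

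(b) Let $\kappa>0$ be small in terms of $\rho$. For $P\in\calD_\rho$, choose $\hat P\in\calD_1$ containing $p_P$. Call $P$ \emph{light} if $\mu(P^*)\le\kappa\mu(4\hat P^*)$. We apply Lemma \ref{twoscale} after replacing $L_P$ by $L_{\hat P}$ for all light balls $P$.

The replacement affects only the terms of $\calE_\rho$ indexed by balls $P'$ with $20P'\subset64P$ for some light $P$. So it changes $\calE_\rho$ by $O_\rho(\sum_{P\text{ light}}\mu(64P)^3)$. For $P$ light and $p\in64P$, Lemma \ref{basic}(a) gives
\[ \mu(4\hat P^*)\lesssim\Theta(p,\rho)+C_\rho\alpha(p,\Lambda)\le\kappa\rho^{-3}\mu(4\hat P^*)+C_\rho\alpha(p,\Lambda). \]
Hence $\mu(64P)\lesssim_\rho\kappa\,\alpha(p,\Lambda)$, and the change in $\calE_\rho$ is $O_\rho(\kappa^2A_\Lambda)$. Fix $\kappa$ so that this is at most $\rho A_\Lambda$.

It remains to bound $\Gamma$ for the modified planes. Fix $Q\in\calD_1$ and put $b_Q=\int_{2Q^*}j(p,\Lambda)^2d\mu$. If $U\in\calD_1\cup\calD_\rho$ is centred in $2Q^*$, then $4U^*\subset B(p,\Lambda)$ for all $p\in2Q^*$. So the original plane of $U$ satisfies
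\[ \mu(2Q^*)^2\int_{4U^*}h_U^2\,d\mu\lesssim b_Q. \]
The case $U=Q$ handles the first condition in the definition of $\gamma_Q$. For the second we use Lemma \ref{angle}, with $\xi$ dyadic. If $U\in\calD_1$ is centred in $2Q^*$, we take $B=Q^*$; this also covers the light balls centred in $Q^*$. If $U=P$ is centred in $Q^*$ and is not light, we take $B=P^*$ and use $m_Q\le\mu(4\hat P^*)\le\mu(P^*)/\kappa$. The result is
\[ \gamma_Q^2m_Q^3\lesssim_\rho C_\xi b_Q+\xi^2\int_{2Q^*}\big(\alpha(p,256\xi)^2+\alpha(p,256\rho\xi)^2\big)d\mu(p). \]
Sum over $Q$ and choose $\xi$ small in terms of $\rho$. This gives \eqref{monotone} with $I=\{\Lambda,\Lambda\rho,256\xi,256\rho\xi\}$.
\end{proof}

\subsection{The energy near a pole}

\begin{lemma}\label{model}
Let $\mu=\omega_0$, $B=B(0,R)$ and $s>0$. Then
\[ \int\Theta(p,2s)^{3/2}\alpha(p,s)^{1/2}d\mu+\int_{2B\setminus B}\Theta(p,2s)^2d\mu\lesssim1. \]
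If $s\le R$, then $\int_B\vartheta(p,s)^2d\mu=c_1\log(R/s)+O(1)$, where $c_1>0$ is absolute.
\end{lemma}

\begin{proof}
By rotation invariance, it suffices to consider $p=(D,0,0)$. The translate of $\omega_0$ by $p^{-1}$ is the image of $(2/D)\,dx\,dt$ under $(x,0,t)\mapsto(x,-2t/D,t)$. Together with the trivial bound $\omega_0(B(p,s))\lesssim s^2$, this gives $\Theta(p,s)\lesssim1/\max\{D,s\}$. If $|x|\le s\le D$ and $|t|\le s^2$, the map moves $(x,0,t)$ by a distance $O(s^{3/2}D^{-1/2})$. Hence
\[ \alpha(p,s)+|\vartheta(p,s)-2/D|\lesssim s^{1/2}D^{-3/2},\qquad D\ge s. \]
Now integrate in polar coordinates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{square}]
For tame $\mu$ we have $\sum_r\calE_r<\infty$, so $\sum_r(\calE_{\rho r}-\calE_r)=0$. Take $\rho$ with $16C_0\rho\le c_0$. Summing \eqref{monotone} over $r$ gives $A\lesssim J$.

For the second inequality we choose absolute constants in the following order. First $\rho$ is made smaller, as specified below. Then $\epsilon$ is small in terms of $\rho$, the number $R_0$ comes from Proposition \ref{dichotomy}, and $R=\Lambda R_0+1$. Then $\tau$ is small in terms of all these, and $n$ comes from Proposition \ref{dichotomy}. We claim that, for $r\in2^\Z$,
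\begin{equation}\label{final}
c_0A_r\le\calE_{\rho r}-\calE_r+C_0\rho\sum_{s\in I}A_{sr}+C_\rho\int\big(\epsilon\tilde\alpha(p,\Lambda r)^2+ns_n(p,\Lambda r)^2\big)d\mu.
\end{equation}
Summing over $r$ and using \eqref{sums} then gives $A\lesssim S_n$.

Assume that $r=1$. By a pole we mean a $\tau$-pole at scale $\Lambda$. Let $\{o_k\}$ be a maximal $4R$-separated set of poles, and let $B_k=B(o_k,R)$. The balls $2B_k$ are disjoint, and they are finite in number since $\spt\mu$ is bounded. For suitable $m_k>0$, the translate of $\mu/m_k$ by $o_k^{-1}$ lies in any prescribed weak neighbourhood of $\omega_0$, provided that $\tau$ is small. We draw two conclusions for small $\tau$.

First, measures $\omega_o$ with different centres are not proportional. By compactness, every pole within distance $4R$ of $o_k$ is then within distance $1$ of it. So \eqref{good} holds at scale $\Lambda$ for all $p\in\spt\mu\setminus\bigcup B_k$.

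Second, let $I'=I\cup\{1,\rho,\Lambda,\Lambda\rho\}$. For $s\in I'$,
\begin{gather*}
\int_{2B_k}\Theta(p,s)^{3/2}\alpha(p,s)^{1/2}d\mu+\int_{2B_k\setminus B_k}\Theta(p,s)^2d\mu\lesssim m_k^3,\\
\int_{B_k}\vartheta(p,s)^2d\mu=m_k^3\big(c_1\log(R/s)+O(1)\big),
\end{gather*}
with absolute constants. This follows from Lemma \ref{model}, because $\Theta(p,s)\lesssim\vartheta(p,2s)\lesssim\Theta(p,2s)$, and $\alpha$ and $\vartheta$ converge locally uniformly under weak convergence.

Let $\mu'$ be the restriction of $\mu$ to the complement of $\bigcup B_k$, and let $M=\sum m_k^3$. Outside $\bigcup2B_k$, the functions $e_1$, $e_\rho$ and $\alpha(\cdot,s)$, $s\in I'$, are the same for $\mu$ and $\mu'$. On $2B_k\setminus B_k$, they are controlled by $\Theta_\mu$ for both measures. On $B_k$ we use Proposition \ref{energy}(a) and $\alpha\lesssim\Theta$. We obtain $|A_s(\mu)-A_s(\mu')|\lesssim M$ for $s\in I'$, and
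\[ \calE_\rho(\mu)-\calE_1(\mu)\ge\calE_\rho(\mu')-\calE_1(\mu')+\big(c_1\log(1/\rho)-C\big)M. \]
Now apply \eqref{monotone} to $\mu'$, and bound $J_\Lambda(\mu')\le\int j_\mu(p,\Lambda)^2d\mu'$ by \eqref{good}. This gives \eqref{final} with the extra term $(C'-c_1\log(1/\rho))M$ on the right, where $C'$ is absolute. We choose $\rho$ so small that this term is non-positive.
\end{proof}

\section{Singular integrals and the Jones--Wolff condition}\label{s:SIO}

\subsection{Almost orthogonality}

\begin{lemma}\label{orth}
For $r\in2^\Z$, let $k^r$ be a smooth antisymmetric function vanishing off $B(0,r)$, with $|\nabla^ik^r|\le C(i)r^{-3-i}$ for all $i\ge0$. If $\mu$ is tame and $r\le R$, then
\[ \Big|\int T_{k^r}\mu\;T_{k^R}\mu\,d\mu\Big|\lesssim\frac rR\log^2\Big(\frac{2R}r\Big)\sum_{r\le s\le\Lambda R}A_s. \]
\end{lemma}

\begin{proof}
Put $g=T_{k^r}\mu$, $f=T_{k^R}\mu$ and $a(p)=\sum_{r\le s\le\Lambda R}\alpha(p,s)$. Let $\sigma^p=c_p\sigma_{L_p}$ be optimal for $\alpha(p,r)$. The $F_{B(p,s)}$-distance between two flat measures through $p$ does not depend on $s$. Comparing optimisers at consecutive scales therefore gives
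\begin{equation}\label{allscales}
F_{B(p,s)}(\mu,\sigma^p)\lesssim a(p),\qquad r\le s\le\Lambda R.
\end{equation}
By antisymmetry, $T_{k^s}\sigma_L=0$ on $L$. Hence $|f|+|g|\lesssim a$. We need two finer estimates, for $r\le s\le2R$.

The first is
\begin{equation}\label{osc}
|f(p)-f(q)|\lesssim\frac sR\,(a(p)+a(q))\quad\text{if }d(p,q)\le32s.
\end{equation}
The function $w\mapsto k^R(w^{-1}\cdot p)-k^R(w^{-1}\cdot q)$ is $O(sR^{-5})$-Lipschitz. So \eqref{allscales} allows us to replace $\mu$ by $\sigma^p$ in $f(p)-f(q)$. The function $T_{k^R}\sigma^p$ vanishes on $L_p$ and is $O(c_p/R)$-Lipschitz. Finally, $c_pd(q,L_p)\lesssim s(a(p)+a(q))$ by Lemma \ref{basic}(d).

The second concerns a smooth function $\eta$ vanishing off a ball $B$ of radius $s$, with $|\nabla^i\eta|\lesssim_is^{-i}$:
\begin{equation}\label{mean}
\Big|\int\eta g\,d\mu\Big|\lesssim\frac rs\int_{3B}a\,d\mu.
\end{equation}
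By antisymmetry the integral equals $\frac12\int G\,d\mu$, where
\[ G(p)=\int(\eta(p)-\eta(q))\,k^r(q^{-1}\cdot p)\,d\mu(q). \]
Let $o$ minimise $a$ on $\overline{3B}$, let $W=o^{-1}\cdot L_o$, and put
\[ G_0(p)=c_o\int(\eta(p)-\eta(p\cdot w))\,k^r(w^{-1})\,d\sigma_W(w). \]
Both functions vanish off $2B$. For $p\in2B$, \eqref{allscales} and Lemma \ref{basic}(d) give $F_{B(p,r)}(\mu,c_o\sigma_{p\cdot W})\lesssim a(p)$. So $|G-G_0|\lesssim(r/s)a$. Next, $|G_0|+s|\nabla G_0|\lesssim c_or/s$. Also $\sigma^o(G_0)=0$, since right translations by elements of $W$ preserve $\sigma^o$. Therefore
\[ |\mu(G_0)|\lesssim(r/s)\,c_o\min\{s^3a(o),\mu(2B)\}. \]
By Lemma \ref{basic}(a),(d), $c_o\lesssim s^{-3}\mu(3B)+\inf_{2B}a$. This proves \eqref{mean}.

For each dyadic $s\in[r,R]$, take a standard smooth partition of unity $\{\zeta_Q\}_{Q\in\calD_s}$ with $\zeta_Q$ vanishing off $2Q$. Let $q_Q$ minimise $a$ on $\overline{6Q}$, and put $f_s=\sum_{Q\in\calD_s}f(q_Q)\zeta_Q$. By \eqref{osc}, $|f-f_r|\lesssim(r/R)a$. For $s<R$,
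\[ f_s-f_{2s}=\sum_{P\in\calD_s}\sum_{Q\in\calD_{2s}}(f(q_P)-f(q_Q))\,\zeta_P\zeta_Q. \]
In each non-zero term $6P\subset6Q$, so the coefficient is $O((s/R)\inf_{6P}a)$ by \eqref{osc}. The coefficients of $f_R$ are $O(\inf_{6Q}a)$. By \eqref{mean} and $|g|\lesssim a$, each of the functions $f-f_r$, $f_s-f_{2s}$ and $f_R$ has inner product $O((r/R)\int a^2d\mu)$ with $g$. There are $O(\log(2R/r))$ of them, and their sum is $f$. The Cauchy--Schwarz inequality for the sum defining $a$ completes the proof.
\end{proof}

\begin{proposition}\label{tame}
There are admissible kernels $K_1,\dots,K_N$, even in $t$, such that for all tame $\mu$ and all antisymmetric smooth kernels $K$,
\[ \|T_K\mu\|_{L^2(\mu)}^2\lesssim_KJ(\mu)\lesssim\sum_{i=1}^N\|T_{K_i}\mu\|_{L^2(\mu)}^2. \]
\end{proposition}

\begin{proof}
In Lemma \ref{orth}, the pairs with $R/r\ge2^m$ contribute $O(2^{-m/2}A)$ in total, for every $m\ge0$. Write $K=\sum k^r$ by means of a radial partition of unity. This gives $\|T_K\mu\|_{L^2(\mu)}^2\lesssim_KA\lesssim J$.

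Let $n$ be as in Theorem \ref{square}. For $1\le i\le n$ and $0\le l<m$, put
\[ K_{i,l}=\sum_{k\equiv l\ (\mathrm{mod}\ m)}\psi^i_{2^k}. \]
These kernels are admissible and even in $t$. After a fixed shift of the index, Lemma \ref{orth} applies to each family $(\psi^i_r)_r$. Expanding the squares gives
\[ \sum_{i,l}\|T_{K_{i,l}}\mu\|_{L^2(\mu)}^2\ge S_n-C2^{-m/2}A, \]
with $C$ independent of $m$. Since $J\lesssim A\lesssim S_n$, it suffices to fix $m$ large.
\end{proof}

\subsection{Proof of the main theorem}
We use the following case of the $Tb$ theorem of Hyt\"onen and Martikainen \cite[Theorem 2.10]{HM}.

\begin{thm}\label{T1}
Let $\mu$ be a measure with $3$-growth on a geometrically doubling metric space. Let $T$ be an $L^2(\mu)$-bounded operator with a $3$-dimensional standard kernel. Suppose that for every ball $B$ and for $f\in\{T1,T^*1\}$,
\[ \inf_c\int_B|f-c|^2d\mu+|\langle T1_B,1_B\rangle|\le C\mu(4B). \]
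Then $\|T\|$ is bounded in terms of $C$ and the constants of the space, the measure and the kernel.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\Theta_\mu\le1$. First let $\mu$ be compactly supported. Let $\mu_\epsilon$ be the distribution of $p\cdot w$, where $p$ is distributed according to $\mu$, and $w$ is independent and uniform in $B(0,\epsilon)$. This measure has $3$-growth with an absolute constant, and it is tame, with density $O(1/\epsilon)$. In particular $j_{\mu_\epsilon}(\cdot,r)\lesssim r/\epsilon$. If $d(p,p')<\epsilon\le r$, then
\[ j_{\mu_\epsilon}(p',r)^2\lesssim j_\mu(p,4r)^2+(\epsilon/r)^2,\qquad j_\mu(p,r)^2\lesssim j_{\mu_\epsilon}(p',4r)^2+(\epsilon/r)^2. \]
Also $|T_K\mu_\epsilon(p')-T_{K,\epsilon}\mu(p)|\lesssim_K1$ for every smooth kernel $K$: use the size of $K$ within distance $10\epsilon$ of $p$, and its smoothness farther away. Proposition \ref{tame} for the measures $\mu_\epsilon$ now gives, for antisymmetric $K$,
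\begin{align}
\sup_\epsilon\|T_{K,\epsilon}\mu\|_{L^2(\mu)}^2&\lesssim_KJ(\mu)+\mu(\He),\label{upper}\\
J(\mu)&\lesssim\sum_{i=1}^N\sup_\epsilon\|T_{K_i,\epsilon}\mu\|_{L^2(\mu)}^2+\mu(\He).\label{lower}
\end{align}

Now let $\mu$ be general. The implication (c) $\Rightarrow$ (a) is trivial. The left side of \eqref{JW} is $O(J(\mu|_{2B}))$, so \eqref{lower} for $\mu|_{2B}$ gives (a) $\Rightarrow$ (b).

Assume (b). Then $J(\mu|_B)\lesssim\mu(2B)$ for every ball $B$, since the scales above the radius of $B$ contribute $O(\mu(B))$. Let $K$ be antisymmetric, and let $T$ be the operator on $L^2(\mu)$ whose kernel is $K$ cut off smoothly and radially near $0$ and $\infty$. The truncated kernels are antisymmetric smooth kernels with uniform constants, and $T$ is bounded by Schur's test. We have $T^*=-T$, so $\langle T1_B,1_B\rangle=0$. The function $T1_{\He\setminus2B}$ oscillates by $O(1)$ on $B$. By \eqref{upper}, $\int_B|T1_{2B}|^2d\mu\lesssim\mu(4B)$. Theorem \ref{T1} now bounds $\|T\|$ independently of the truncation.

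The truncation at infinity is removed by Fatou's lemma. A smooth and a sharp truncation at scale $\epsilon$ differ by a kernel bounded by $C\epsilon^{-3}1_{\{d(p,q)\le C\epsilon\}}$, which Schur's test handles. This proves (c).
\end{proof}

\section{Two Cantor sets}\label{s:cantor}

On Euclidean Cantor sets with densities $\theta_k$, the Riesz transform is governed by $\sum\theta_k^2$; see \cite{MT}. In $\He$, the second component of the Riesz kernel is $-2(y|z|^2+4xt)/\|p\|^6$. Its part which is symmetric under $p\mapsto p^{-1}$ is a multiple of
\[ K^s(p)=xt/\|p\|^6, \]
and this can contribute $\sum\theta_k$. A non-vanishing integral was used in a related way for self-similar sets in \cite{CM}.

\begin{proof}[Proof of Theorem \ref{cantor}]
Let $p_0=(0,0,1)$ and $p_1=(1,0,1)$. Fix small $b,c>0$ such that $K^s(q^{-1}\cdot p)\ge c$ for $q\in B(0,b)$ and $p\in B(p_1,b)$. For a large integer $n$, let
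\[ G=B(0,b)\cap\delta_{1/n}(\Z^2\times\tfrac12\Z),\qquad G_i=G\cup p_i\cdot G\quad(i=0,1). \]
The sets $G_i$ are $1/n$-separated and have the same cardinality $M\sim n^4$. The sets $G$ and $G_0$ are invariant under $p\mapsto\bar p$. Put
\[ \theta_k=\frac1{\sqrt k\,\log(k+1)},\qquad\ell_k=(M^{-k}/\theta_k)^{1/3},\qquad k\ge1. \]
Let $\mu_i$ be the law of $\delta_{\ell_1}(g_1)\cdot\delta_{\ell_2}(g_2)\cdots$, where the digits $g_k$ are independent and uniform in $G_i$. A \emph{$k$-cylinder} is obtained by fixing $g_1,\dots,g_{k-1}$. A pair of points has \emph{level $k$} if their digits first differ at the index $k$.

We have $\ell_{k+1}/\ell_k\sim n^{-4/3}$. So for large $n$, the distances of the pairs of level $k$ lie in an interval $[\ell_k/(2n),C\ell_k]$, and these intervals are disjoint.

\emph{Unboundedness on $\mu_1$.} The integral of $K^s(q^{-1}\cdot p)$ over the pairs of level $k$ equals
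\[ \frac{\theta_k}M\sum_{g\ne g'\in G_1}\Big(K^s(g'^{-1}\cdot g)+O\big(n^{-4/3}d(g,g')^{-4}\big)\Big). \]
The main terms with $g,g'\in G$ cancel, because $K^s$ is admissible and $\bar G=G$. So do those with $g,g'\in p_1\cdot G$. The remaining main terms sum to at least $cM^2/2$, and the errors sum to $O(M^2n^{-4/3}\log n)$. Fix $n$ so large that the integral is at least $\theta_k$; constants may now depend on $n$. Since $\sum\theta_k=\infty$, the integrals $\int T_{K^s,\epsilon}\mu_1\,d\mu_1$ are unbounded. The corresponding integrals for an antisymmetric kernel vanish. Hence the Riesz transform is unbounded on $L^2(\mu_1)$.

\emph{The geometry.} A bijection $G_0\to G_1$ induces a bilipschitz map $\Phi$ carrying $\mu_0$ to $\mu_1$. Let $p\in\spt\mu_i$ and $\ell_{k+1}<r\le\ell_k$. The ball $B(p,r)$ has mass $\sim M^{-k}$, and it contains a $(k+2)$-cylinder. For any vertical plane, a fixed proportion of this cylinder lies at distance $\gtrsim r$ from the plane, because $G$ is spread throughout $B(0,b)$. Thus
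\[ \Theta_{\mu_i}(p,r)\sim\beta_{\mu_i}(p,r)^2\sim\theta_k. \]
For $r>\ell_1$, these quantities are comparable to $r^{-3}$ and $r^{-5}$, respectively. Since $\sum\theta_k^2<\infty$, while $\sum\theta_k^{1+a}=\infty$ for $a<1$, we obtain $3$-growth, \eqref{JW}, (ii) and (iii).

\emph{Boundedness on $\mu_0$.} Let $K$ be admissible, and let $T_k$ be the operator on $L^2(\mu_0)$ whose kernel is $K(q^{-1}\cdot p)$ restricted to the pairs of level $k$. Then $|T_k1|\lesssim\theta_k$, and $T_k1$ oscillates by $O(\theta_k\ell_l/\ell_k)$ on each $l$-cylinder with $l>k$. The restriction of $\mu_0$ to a cylinder is a left translate of a measure invariant under $p\mapsto\bar p$. Hence $T_k1$ has mean zero on each $k$-cylinder, and $\langle T_k1_Q,1_Q\rangle=0$ for every cylinder $Q$. If $Q$ is an $i$-cylinder and $i\le k\le l$, it follows that
\[ \Big|\int_QT_k1\;T_l1\,d\mu_0\Big|\lesssim\frac{\ell_l}{\ell_k}\,\theta_k\theta_l\,\mu_0(Q). \]
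The oscillations on $Q$ of the functions $T_k1$, $k<i$, have a bounded sum. So the partial sums $T=\sum_{k\le m}T_k$ satisfy $\inf_c\int_Q|T1-c|^2d\mu_0\lesssim\mu_0(Q)$, uniformly in $m$. The same holds for $T^*$, since $K(p^{-1})$ is also admissible.

Give the pairs of level $k$ the distance $\ell_k$. This ultrametric is comparable to $d$ on $\spt\mu_0$, its balls are the cylinders, and the operators $T$ have uniformly standard kernels for it. By Theorem \ref{T1}, they are uniformly bounded. Finally, $T_{K,\epsilon}$ differs from a partial sum by a kernel supported on the pairs of a single level, and Schur's test bounds the difference. This proves (i).
\end{proof}

\end{document}
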